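\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{conjecture}{Conjecture}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\bp}{\mathbf p}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spn}{span}

\title{\bf\Large The Second Largest Eigenvalue and the Spectral Gap of Stiffness Matrices of Complete Frameworks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $L(K_n,p)$ be the stiffness matrix of a complete framework in $\R^d$ with at least three distinct points. Wang and Lu proved that its second largest eigenvalue is $n/2$ if the points are unit vectors with zero sum. We show that this eigenvalue is at least $n/2$ for every configuration, with equality exactly when the points are equidistant from their centroid. In the equality case we determine the multiplicity: it is $n-1$ for every nonplanar configuration, and $n+k-4$ for a planar one with $k$ distinct points. This decides every case of a conjecture of Lew, Nevo, Peled and Raz. We also separate $n/2$ from the next eigenvalue, with the best possible constant.

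For the $d$-dimensional algebraic connectivity, $d\ge3$, we improve the upper bound $a_d(K_n)\le\frac{2n}{3(d-1)}+\frac13$ to $a_d(K_n)\le\frac{n}{2(d-1)}+1$. Lew, Nevo, Peled and Raz conjectured that $a_d(K_n)=\frac n{2d}$ for $n\ge2d$. We prove that no centrally symmetric configuration exceeds this value, but that the conjecture is false, even asymptotically, for $d=3$.
\end{abstract}

\section{Introduction}

A framework is infinitesimally rigid when its rigidity matrix has the largest possible rank~\cite{AR}. The eigenvalues of the stiffness matrix refine this criterion by measuring how strongly the framework resists each deformation. They were studied by Zhu~\cite{Zhu} in the plane and by Jord\'an and Tanigawa~\cite{JT} in all dimensions.

We consider the complete graph $K_n$ on $[n]=\{1,\dots,n\}$. For $p:[n]\to\R^d$, write $p_i=p(i)$ and $\bar p=\frac1n\sum_ip_i$, and put
\[
d_{ij}=\begin{cases}\dfrac{p_i-p_j}{\|p_i-p_j\|},&p_i\ne p_j,\\[6pt]0,&p_i=p_j.\end{cases}
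\]
The \emph{normalized rigidity matrix} $R(K_n,p)$ has one column $(1_i-1_j)\otimes d_{ij}$ for each edge $ij$, where $1_1,\dots,1_n$ is the standard basis of $\R^n$. The \emph{stiffness matrix} is
\[
L=L(K_n,p)=R(K_n,p)R(K_n,p)^T,
\]
and we denote its eigenvalues by $\lambda_1\ge\dots\ge\lambda_{dn}\ge0$. The first of them does not depend on the geometry.

\begin{lemma}[{\cite[Lemma~4.3]{JT}}]\label{lem:top}
If $p$ is not constant, then $\lambda_1=n$, with eigenvector $(p_1-\bar p,\dots,p_n-\bar p)$.
\end{lemma}

Call $p$ \emph{normalized} if $\|p_i\|=1$ for all $i$, $\bar p=0$, and $p$ takes at least three distinct values. Lew, Nevo, Peled and Raz~\cite[Proposition~4.2]{LNPR1} showed that $n/2$ is then an eigenvalue of multiplicity at least $n-1$, and they made the following conjecture.

\begin{conjecture}[\cite{LNPR1}]\label{conj:second}
If $d\ge3$ and $p$ is normalized, then $\lambda_2=n/2$, and this eigenvalue has multiplicity exactly $n-1$.
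\end{conjecture}

Wang and Lu~\cite{WL} proved that $\lambda_2=n/2$ for all normalized $p$. They also showed that the multiplicity is $2n-4$ for a regular $n$-gon in $\R^d$, so that the second assertion can fail. For $d=2$, this multiplicity was found for regular polygons in~\cite{Zhu} and for all injective normalized $p$ in~\cite[Proposition~4.4]{LNPR1}. Wang and Lu asked which normalized configurations have multiplicity $n-1$, and which multiplicities occur.

Our first result removes the normalization. It contains the theorem of Wang and Lu together with its converse.

\begin{theorem}\label{thm:value}
Let $d\ge2$, let $p:[n]\to\R^d$ take at least three distinct values, and put
\[
\rho=\frac{n\max_i\|p_i-\bar p\|^2}{\sum_j\|p_j-\bar p\|^2}\ge1 .
\]
\begin{enumerate}[(i)]
\item We have $\lambda_2\ge\dfrac{\rho}{1+\rho}\,n$.
\item If $\|p_i\|=1$ for all $i$, then $\lambda_2\le\dfrac n2(1+\|\bar p\|)$.
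\item We have $\lambda_2\ge n/2$, with equality if and only if all the points $p_i$ are at the same distance from $\bar p$.
\end{enumerate}
\end{theorem}

Both bounds are attained. Indeed, suppose that the $p_i$ are unit vectors, and that either $\bar p=0$ or some $p_i$ equals $-\bar p/\|\bar p\|$. Then $\rho=(1+\|\bar p\|)/(1-\|\bar p\|)$, and the bounds in (i) and (ii) coincide.

The second result answers both questions of Wang and Lu. Define
\[
\delta(p)=\min_H\sum_{i=1}^n\dist(p_i,H)^2,
\]
where $H$ ranges over the two-dimensional subspaces of $\R^d$. Equivalently, $\delta(p)$ is the sum of the $d-2$ smallest eigenvalues of $\sum_ip_ip_i^T$.

\begin{theorem}\label{thm:mult}
Let $d\ge2$ and let $p:[n]\to\R^d$ be normalized.
\begin{enumerate}[(i)]
\item We have
\[
\lambda_2=\dots=\lambda_n=\frac n2\qquad\text{and}\qquad\lambda_{n+1}\le\frac n2-\frac{\delta(p)}4 .
\]
In particular, $n/2$ has multiplicity exactly $n-1$ whenever the $p_i$ span at least three dimensions. For each $d\ge3$, the constant $1/4$ cannot be increased.
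\item Suppose that the $p_i$ span a plane and that $p$ takes $k$ distinct values, $n_1,\dots,n_k$ times respectively. Then, with multiplicities written as superscripts, the spectrum of $L$ is
\[
\Bigl\{n^{(1)},\ \bigl(\tfrac n2\bigr)^{(n+k-4)},\ \bigl(\tfrac n2-n_1\bigr)^{(n_1-1)},\dots,\bigl(\tfrac n2-n_k\bigr)^{(n_k-1)},\ 0^{(n(d-2)+3)}\Bigr\}.
\]
\item For fixed $d\ge3$ and $n\ge3$, the multiplicities of $n/2$ that occur for normalized $p$ are exactly the integers from $n-1$ to $2n-4$.
\end{enumerate}
\end{theorem}

Thus the only exceptions to Conjecture~\ref{conj:second} are the planar configurations with at least four distinct points.

The estimate behind Theorem~\ref{thm:value}(i) also controls the bottom of the spectrum. For $n\ge d+1$, the \emph{spectral gap} $\gamma(p)$ is the $\bigl(\binom{d+1}2+1\bigr)$-th smallest eigenvalue of $L$. The \emph{$d$-dimensional algebraic connectivity}~\cite{JT} is $a_d(K_n)=\sup_p\gamma(p)$. It is known that $a_2(K_n)=n/2$~\cite{JT}. For $d\ge3$, the best general bounds that we know of are
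\begin{equation}\label{eq:known}
\frac12\Bigl\lfloor\frac nd\Bigr\rfloor\le a_d(K_n)\le\frac{2n}{3(d-1)}+\frac13,
\end{equation}
proved in~\cite{LNPR2} and~\cite{LNPR1} respectively. The lower bound was expected to be essentially tight.

\begin{conjecture}[{\cite[Section~3]{LNPR2}}]\label{conj:gap}
Let $d\ge3$. Then $a_d(K_n)=1$ for $d+1\le n\le2d$, and $a_d(K_n)=n/(2d)$ for $n\ge2d$.
\end{conjecture}

\begin{theorem}\label{thm:upper}
For $d\ge3$ and $n\ge d+2$,
\[
a_d(K_n)\le\frac n{2(d-1)}+\frac n{2(n-d-1)} .
\]
Moreover, $a_d(K_n)\le\frac n{2(d-1)}+1$ for all $n\ge d+1$.
\end{theorem}

With~\eqref{eq:known}, this gives $a_d(K_n)=\frac n{2d}+O(1+n/d^2)$. Hence $a_d(K_n)\sim n/(2d)$ when $d$ and $n/d$ both tend to infinity. Our last result shows that the conjectured upper bound holds under a symmetry assumption and fails without it.

\begin{theorem}\label{thm:conj}
\begin{enumerate}[(i)]
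\item Let $d\ge3$ and $n\ge d+1$. If $\sum_i\ip u{p_i-\bar p}^3=0$ for all $u\in\R^d$, then $\gamma(p)\le n/(2d)$. In particular, this holds if the multiset of points is centrally symmetric.
\item There is $\varepsilon>0$ such that $a_3(K_n)\ge(\frac16+\varepsilon)n$ for all sufficiently large $n$. Hence Conjecture~\ref{conj:gap} is false.
\end{enumerate}
\end{theorem}

When $2d$ divides $n$, equality in (i) is attained by placing $n/(2d)$ points at each vertex of a regular cross-polytope~\cite[Theorem~1.4]{LNPR1}.

Section~2 contains notation and two elementary lemmas. Sections~3--6 prove Theorems~\ref{thm:value}--\ref{thm:conj} in turn, and Section~7 states what remains open.

\section{Preliminaries}

We write vectors of $(\R^d)^n$ as $\bx=(x_1,\dots,x_n)$, and set $\bp=(p_1,\dots,p_n)$ and $c_{ij}=\ip{p_i}{p_j}$. The definition of $L$ gives
\begin{equation}\label{eq:form}
\bx^TL\bx=\sum_{i<j}\ip{x_i-x_j}{d_{ij}}^2,\qquad (L\bx)_i=\sum_jd_{ij}d_{ij}^T(x_i-x_j).
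\end{equation}
In particular, the \emph{translations} $(u,\dots,u)$ lie in $\ker L$. We also use the identity
\begin{equation}\label{eq:pairs}
\sum_{i<j}\|x_i-x_j\|^2=n\|\bx\|^2-\Bigl\|\sum_ix_i\Bigr\|^2 .
\end{equation}
Exterior powers carry the inner product $\ip{u_1\wedge\dots\wedge u_k}{v_1\wedge\dots\wedge v_k}=\det(\ip{u_a}{v_b})$.

The $i$-th diagonal block of $L$ is $M_i=\sum_jd_{ij}d_{ij}^T$. We denote its largest eigenvalue by $\mu_i$.

\begin{lemma}\label{lem:radial}
Let $S\subseteq[n]$ be a set of size $m$ on which $p$ is not constant, and let $o=\frac1m\sum_{j\in S}p_j$. For $i\in S$ put
\[
\rho_i=\frac{m\|p_i-o\|^2}{\sum_{j\in S}\|p_j-o\|^2},
\]
and write $p_i-o=ru$ with $r\ge0$ and $\|u\|=1$. Then
\[
\mu_i\ge u^TM_iu\ge\frac{m\rho_i}{1+\rho_i}.
\]
\end{lemma}

\begin{proof}
We may assume that $r>0$. Since $o$ is the centroid,
\[
\sum_{j\in S}\ip u{d_{ij}}\|p_i-p_j\|=mr,\qquad\sum_{j\in S}\|p_i-p_j\|^2=mr^2\Bigl(1+\frac1{\rho_i}\Bigr).
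\]
The Cauchy--Schwarz inequality gives $\sum_{j\in S}\ip u{d_{ij}}^2\ge m\rho_i/(1+\rho_i)$, and the left side is at most $u^TM_iu$.
\end{proof}

For $a,b\in\R^d$ define the symmetric matrix
\[
T(a,b)=ab^T+ba^T-\ip ab I,
\]
which is bilinear in $(a,b)$. Let $P_{ij}$ be the orthogonal projection of $\R^d$ onto $\{p_i,p_j\}^\perp$.

\begin{lemma}\label{lem:reflection}
For all $a,b,x\in\R^d$ we have $|x^TT(a,b)x|\le\|a\|\|b\|\|x\|^2$. If $\|p_i\|=\|p_j\|=1$, then
\[
I-2d_{ij}d_{ij}^T=T(p_i,p_j)+(1+c_{ij})P_{ij}.
\]
\end{lemma}

\begin{proof}
For a unit vector $x$ we have $x^TT(a,b)x=\ip a{(2xx^T-I)b}$, and $2xx^T-I$ is orthogonal. This proves the inequality. Each side of the matrix identity sends $p_i$ to $p_j$, sends $p_j$ to $p_i$, and fixes $\{p_i,p_j\}^\perp$ pointwise. This includes the cases $p_i=\pm p_j$.
\end{proof}

\section{A quadratic-form identity and proof of Theorem~\ref{thm:value}}

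The next lemma replaces the quadratic-form inequality of~\cite{WL} by an identity, and it needs no assumption on the centroid. For injective normalized $p$ in $\R^2$, it reduces to the formula used in~\cite[Proposition~4.4]{LNPR1}, following~\cite{Zhu}.

\begin{lemma}\label{lem:identity}
Suppose that $\|p_i\|=1$ for all $i$, and put
\[
\mathcal E(\bx)=\sum_{i<j}(1+c_{ij})\|P_{ij}(x_i-x_j)\|^2\ge0 .
\]
Then, for every $\bx\in(\R^d)^n$,
\begin{align*}
2\bx^TL\bx={}&n\|\bx\|^2-n\sum_ix_i^TT(p_i,\bar p)x_i+\ip\bx\bp^2\\
&-\Bigl\|\sum_ix_i\Bigr\|^2-\Bigl\|\sum_ip_i\wedge x_i\Bigr\|^2-\mathcal E(\bx).
\end{align*}
\end{lemma}

\begin{proof}
Write $T_{ij}=T(p_i,p_j)$. Evaluate the matrix identity of Lemma~\ref{lem:reflection} as a quadratic form at $x_i-x_j$ and sum over $i<j$. By~\eqref{eq:form} and~\eqref{eq:pairs},
\[
n\|\bx\|^2-\Bigl\|\sum_ix_i\Bigr\|^2-2\bx^TL\bx=\sum_{i,j}x_i^TT_{ij}x_i-\sum_{i,j}x_i^TT_{ij}x_j+\mathcal E(\bx).
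\]
Bilinearity gives $\sum_jT_{ij}=nT(p_i,\bar p)$. Moreover,
\[
x_i^TT_{ij}x_j=\ip{x_i}{p_i}\ip{x_j}{p_j}-\ip{p_i\wedge x_i}{p_j\wedge x_j},
\]
so the second double sum equals $\ip\bx\bp^2-\|\sum_ip_i\wedge x_i\|^2$. Rearranging proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:value}]
(i) Translating or dilating $p$ does not change $L$. We may therefore assume that $\bar p=0$ and $\|\bp\|^2=n$. Choose $i$ with $\|p_i\|^2=\rho$, and put $u=p_i/\sqrt\rho$ and $\bx=1_i\otimes u$. Then
\[
\bx=\frac1n(u,\dots,u)+\frac{\sqrt\rho}n\,\bp+\bz,\qquad\|\bz\|^2=1-\frac{1+\rho}n,
\]
where $\bz$ is orthogonal to $\bp$ and to the translations. If $\bz$ were zero, all the points $p_j$ with $j\ne i$ would coincide. Hence $\bz\ne0$. By Lemma~\ref{lem:radial} with $S=[n]$ and by Lemma~\ref{lem:top},
\[
\frac{n\rho}{1+\rho}\le u^TM_iu=\bx^TL\bx=\rho+\bz^TL\bz\le\rho+\lambda_2\|\bz\|^2 .
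\]
Since $\frac{n\rho}{1+\rho}-\rho=\frac{n\rho}{1+\rho}\|\bz\|^2$, the bound follows.

(ii) For $\bx\perp\bp$, Lemmas~\ref{lem:reflection} and~\ref{lem:identity} give $2\bx^TL\bx\le n(1+\|\bar p\|)\|\bx\|^2$. As $\bp^\perp$ has codimension one, the bound follows from the Courant--Fischer theorem.

(iii) By (i) we have $\lambda_2\ge n/2$, and equality forces $\rho=1$. This means that the points are equidistant from $\bar p$. Conversely, such a configuration can be translated and dilated to a normalized one, and then (ii) gives $\lambda_2\le n/2$.
\end{proof}

\section{Tangent vectors and proof of Theorem~\ref{thm:mult}}

In this section $p$ is normalized. Put
\[
U=\{(\alpha_1p_1+u,\dots,\alpha_np_n+u):\alpha\in\R^n,\ u\in\R^d\}.
\]
Its orthogonal complement is
\[
W=\Bigl\{\by:\ip{y_i}{p_i}=0\text{ for all }i,\ \sum_iy_i=0\Bigr\}.
\]
The following lemma restates~\cite[Proposition~4.2]{LNPR1} in the form that we need.

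\begin{lemma}\label{lem:U}
The space $U$ is invariant under $L$, and $L|_U$ has spectrum $\{n^{(1)},(n/2)^{(n-1)},0^{(d)}\}$.
\end{lemma}

\begin{proof}
If $\alpha_ip_i+u=0$ for all $i$ and $u\ne0$, then every $p_i$ equals $\pm u/\|u\|$, which is excluded. Thus $(\alpha,u)$ are coordinates on $U$. For $x_i=\alpha_ip_i+u$ we have $\ip{x_i-x_j}{p_i-p_j}=(\alpha_i+\alpha_j)(1-c_{ij})$ and $\|p_i-p_j\|^2=2(1-c_{ij})$. Hence
\begin{equation}\label{eq:radialaction}
(L\bx)_i=\frac12\sum_j(\alpha_i+\alpha_j)(p_i-p_j)=\frac12\Bigl(n\alpha_i+\sum_j\alpha_j\Bigr)p_i-\frac12\sum_j\alpha_jp_j .
\end{equation}
So $L$ preserves $U$ and annihilates the translations. Modulo translations, it acts on $\alpha$ as $\frac12(nI+\mathbf 1\mathbf 1^T)$, where $\mathbf 1$ is the all-ones vector.
\end{proof}

It remains to bound $\mathcal E$ from below on $W$. The bivectors $p_i\wedge y_i$ and the sum of squares in the next proof also appear in~\cite{WL}.

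\begin{lemma}\label{lem:W}
For every $\by\in W$ we have $\mathcal E(\by)\ge\frac12\delta(p)\|\by\|^2$.
\end{lemma}

\begin{proof}
For $v\in\R^d$,
\[
\|p_i\wedge p_j\wedge v\|^2=(1-c_{ij}^2)\|P_{ij}v\|^2\le2(1+c_{ij})\|P_{ij}v\|^2 .
\]
Taking $v=y_i-y_j$ and summing over $i<j$, we obtain
\begin{equation}\label{eq:wedge}
2\mathcal E(\by)\ge\sum_{i,j}\|p_i\wedge p_j\wedge y_i\|^2-\sum_{i,j}\ip{p_i\wedge p_j\wedge y_i}{p_i\wedge p_j\wedge y_j}.
\end{equation}
Since $y_i\perp p_i$, for each $i$ we have
\[
\sum_j\|p_i\wedge p_j\wedge y_i\|^2=\|y_i\|^2\sum_j\dist\bigl(p_j,\spn\{p_i,y_i\}\bigr)^2\ge\delta(p)\|y_i\|^2 .
\]
Put $B_i=p_i\wedge y_i$. The general term of the second sum in~\eqref{eq:wedge} is
\[
\det\begin{pmatrix}1&c_{ij}&\ip{p_i}{y_j}\\c_{ij}&1&0\\0&\ip{y_i}{p_j}&\ip{y_i}{y_j}\end{pmatrix}=\ip{y_i}{y_j}-c_{ij}\ip{B_i}{B_j}.
\]
That sum therefore equals $\|\sum_iy_i\|^2-\|\sum_ip_i\otimes B_i\|^2$, which is nonpositive because $\sum_iy_i=0$.
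\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mult}]
(i) Lemmas~\ref{lem:identity} and~\ref{lem:W} give
\[
\by^TL\by\le\Bigl(\frac n2-\frac{\delta(p)}4\Bigr)\|\by\|^2\qquad(\by\in W).
\]
Together with Lemma~\ref{lem:U}, this shows that $\lambda_2=\dots=\lambda_n=n/2$, that $\lambda_{n+1}$ is the largest eigenvalue of $L|_W$, and that it satisfies the stated bound. If the $p_i$ span at least three dimensions, then $\delta(p)>0$.

To see that $1/4$ is optimal, let $s=\sin\theta$ and $c=\cos\theta$ with $\theta>0$ small. Take the $n=8$ points $s\xi\pm ce_3$, where $\xi\in\{\pm e_1,\pm e_2\}$. The nonzero eigenvalues of $\sum_ip_ip_i^T$ are $8c^2,4s^2,4s^2$, so $\delta(p)=4s^2$. The vector $\by=d\bp/d\theta$ lies in $W$, and $\|\by\|^2=8$. The edge lengths are $\sqrt2s$, $2s$, $2c$, $\sqrt{2+2c^2}$ and $2$, occurring $8,4,4,8$ and $4$ times. By~\eqref{eq:form}, $\by^TL\by$ is the sum of the squares of their derivatives. Hence
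\[
\lambda_{n+1}\ge\frac18\Bigl(32c^2+16s^2+\frac{16s^2c^2}{1+c^2}\Bigr)=\frac n2-\frac{\delta(p)}{2+2c^2},
\]
and $2+2c^2\to4$ as $\theta\to0$.

(ii) Let $H$ be the plane spanned by the points. By~\eqref{eq:form}, $L$ preserves $H^n$ and vanishes on $(H^\perp)^n$. Let $J$ be a rotation of $H$ through a right angle, and let $V_1,\dots,V_k$ be the fibres of $p$. Consider the following subspaces of $H^n$:
\begin{itemize}
\item the line spanned by $\bp$;
\item the line spanned by $\mathbf r=(Jp_1,\dots,Jp_n)$;
\item the two-dimensional space of translations;
\item for each $a\in[k]$, the $(n_a-1)$-dimensional space of vectors $(f_iJp_i)_i$, where $f$ is supported on $V_a$ and $\sum_if_i=0$.
\end{itemize}
They are mutually orthogonal. Denote the orthogonal projections onto them by $\Pi_\bp$, $\Pi_{\mathbf r}$, $\Pi_0$ and $\Pi_a$.

Let $\bx\in H^n$. Then $\|\sum_ip_i\wedge x_i\|^2=\ip\bx{\mathbf r}^2$. A pair with $p_i\ne p_j$ contributes nothing to $\mathcal E(\bx)$, since either $p_i,p_j$ span $H$ or $c_{ij}=-1$. Therefore
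\[
\mathcal E(\bx)=2\sum_{a=1}^k\ \sum_{i<j\text{ in }V_a}\ip{x_i-x_j}{Jp_i}^2=2\sum_{a=1}^kn_a\|\Pi_a\bx\|^2 .
\]
Lemma~\ref{lem:identity} now reads
\[
L|_{H^n}=\frac n2\bigl(I+\Pi_\bp-\Pi_{\mathbf r}-\Pi_0\bigr)-\sum_{a=1}^kn_a\Pi_a .
\]
The orthogonal complement of the listed subspaces in $H^n$ has dimension $2n-4-(n-k)=n+k-4$. This gives the stated spectrum.

(iii) By (i) and (ii), the multiplicity lies between $n-1$ and $2n-4$. Let $3\le k\le n$ with $(n,k)\ne(4,3)$, and write $n=n_1+\dots+n_k$ with positive integers that are as equal as possible. Then every $n_a<n/2$, so there is a strictly convex polygon with side lengths $n_1,\dots,n_k$. Orient its boundary and take the unit direction of the $a$-th side $n_a$ times. This is a normalized planar configuration with $k$ distinct points, so its multiplicity is $n+k-4$. The remaining case, multiplicity $3$ for $n=4$, is realized by the regular tetrahedron.
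\end{proof}

\section{Diagonal blocks and proof of Theorem~\ref{thm:upper}}

As in~\cite{LNPR1}, the idea is that a few large eigenvalues use up much of a known trace. We apply it to the blocks $M_i$. Using Lemma~\ref{lem:radial} on subsets lets us handle configurations with distant outliers. Write $t_+=\max\{t,0\}$.

\begin{lemma}\label{lem:excess}
If $n\ge2$ and $p$ is injective, then for every real $b$,
\[
\sum_{i=1}^n(\mu_i-b)_+\ge\frac{n(n-2b)}4 .
\]
\end{lemma}

\begin{proof}
Put $t_i=(\mu_i-b)_+$ and relabel so that $t_1\le\dots\le t_n$. We prove by induction on $m$ that $X_m:=t_1+\dots+t_m\ge m(m-2b)/4$. This is clear for $m=0$. Let $m\ge1$ and $h=m-b$. If $t_m\ge h/2$, then
\[
X_m\ge\frac{(m-1)(m-1-2b)}4+\frac{m-b}2=\frac{m(m-2b)+1}4 .
\]

Suppose instead that $t_m<h/2$. Then $h>0$. Also $m\ge2$, because $\mu_1\ge1$ gives $t_1\ge(1-b)/2$. Apply Lemma~\ref{lem:radial} with $S=[m]$. For $i\le m$,
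\[
0<h-t_i\le m-\mu_i\le\frac m{1+\rho_i}.
\]
Since $\sum_{i\le m}\rho_i=m$ and $t_i<h/2$, it follows that
\[
2h\le\sum_{i\le m}\frac h{h-t_i}\le\sum_{i\le m}\Bigl(1+\frac{2t_i}h\Bigr)=m+\frac{2X_m}h .
\]
Thus
\[
X_m\ge\frac{(m-b)(m-2b)}2=\frac{m(m-2b)}4+\frac{(m-2b)^2}4,
\]
which completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
The supremum defining $a_d(K_n)$ may be taken over injective maps~\cite[Lemma~2.4]{LNPR1}. Let $p$ be injective and $\gamma=\gamma(p)$. Choose orthonormal eigenvectors for the $\binom{d+1}2$ smallest eigenvalues of $L$, with $d$ of them spanning the translations. Let $\Pi_0$ be the orthogonal projection onto the translations, and let $Q$ be the orthogonal projection onto the span of the other $\binom d2$ vectors. Then $L\succeq\gamma(I-\Pi_0-Q)$.

The diagonal blocks $Q_i$ of $Q$ are positive semidefinite, and
\[
M_i\succeq\gamma\Bigl(\frac{n-1}nI-Q_i\Bigr),\qquad\sum_i\tr Q_i=\binom d2 .
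\]
Take the trace of this inequality over the hyperplane orthogonal to an eigenvector of $M_i$ for $\mu_i$. As $\tr M_i=n-1$, we get
\[
n-1-\mu_i\ge\gamma\,\frac{(d-1)(n-1)}n-\gamma\tr Q_i .
\]
So $(\mu_i-b)_+\le\gamma\tr Q_i$ for $b=n-1-\gamma(d-1)(n-1)/n$. By Lemma~\ref{lem:excess},
\[
\gamma\,\frac{d(d-1)}2\ge\frac{n(n-2b)}4=\gamma\,\frac{(d-1)(n-1)}2-\frac{n(n-2)}4 .
\]
For $n\ge d+2$ this gives
\[
\gamma\le\frac{n(n-2)}{2(d-1)(n-d-1)}=\frac n{2(d-1)}+\frac n{2(n-d-1)} .
\]
The last term is at most $1$ when $n\ge2d+2$. If $n\le2d+1$, then $n\le4(d-1)$, and the upper bound in~\eqref{eq:known} is at most $\frac n{2(d-1)}+1$.
\end{proof}

\section{Twists, bipyramids and proof of Theorem~\ref{thm:conj}}

\subsection{Random twists}

We test $L$ on an infinitesimal twist about a random axis. Random test vectors of a different kind were used in~\cite{LNPR2} to compare $a_d$ with the usual algebraic connectivity.

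\begin{proof}[Proof of Theorem~\ref{thm:conj}(i)]
Assume that $\bar p=0$. The \emph{trivial motions} $(Ap_i+b)_i$, with $A$ skew-symmetric and $b\in\R^d$, lie in $\ker L$. If the points span a subspace $H$ of dimension $k<d$, then $\ker L$ contains $(H^\perp)^n$ and the trivial motions within $H$. Its dimension is then at least $n(d-k)+\binom{k+1}2>\binom{d+1}2$, and $\gamma(p)=0$.

So assume that the points span $\R^d$. The trivial motions now form a space of dimension $\binom{d+1}2$, and every $\bx$ orthogonal to them satisfies
\begin{equation}\label{eq:rayleigh}
\bx^TL\bx\ge\gamma(p)\|\bx\|^2 .
\end{equation}
Let $(u,v,w)$ be a uniformly random orthonormal triple in $\R^d$. Define
\[
X(q)=\ip wq\bigl(\ip uq v-\ip vq u\bigr),\qquad x_i=X(p_i)-\frac1n\sum_jX(p_j).
\]
Then $\sum_ix_i=0$. By polarization, the hypothesis says that every homogeneous cubic polynomial sums to zero over the points. Hence $\sum_i\ip{x_i}{Ap_i}=\sum_i\ip{X(p_i)}{Ap_i}=0$ for every $A$, and~\eqref{eq:rayleigh} applies.

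Put $\Sigma=\sum_ip_ip_i^T$, $s_1=\tr\Sigma$, $s_2=\tr\Sigma^2$ and $\kappa=1/((d-1)d(d+2))$. Note that $s_1^2>s_2$. In orthonormal coordinates we have the standard moments
\[
\E w_1^2=\frac1d,\qquad\E w_1^4=\frac3{d(d+2)},\qquad\E w_1^2w_2^2=\E w_1^2u_1^2=\frac1{d(d+2)} .
\]

We first compute $\E\,\bx^TL\bx$. Since $X(q)\perp q$,
\[
\ip{x_i-x_j}{d_{ij}}=-\ip w{d_{ij}}\ip{u\wedge v}{p_i\wedge p_j}.
\]
If $p_i\wedge p_j\ne0$, choose coordinates in which $d_{ij}=e_1$ and $p_i,p_j\in\spn\{e_1,e_2\}$. The projection of $e_1\wedge e_2$ to $\Lambda^2(w^\perp)$ has squared norm $1-w_1^2-w_2^2$. Given $w$, the mean of $\ip{u\wedge v}{e_1\wedge e_2}^2$ is this number divided by $\binom{d-1}2$. As $\E w_1^2(1-w_1^2-w_2^2)=\frac{d-2}{d(d+2)}$, we obtain
\begin{equation}\label{eq:energy}
\E\,\bx^TL\bx=2\kappa\sum_{i<j}\|p_i\wedge p_j\|^2=\kappa(s_1^2-s_2).
\end{equation}

Next, $\E\|X(q)\|^2=2\kappa(d-1)\|q\|^4$ and $\sum_jX(p_j)=(w^T\Sigma u)v-(w^T\Sigma v)u$. Moreover,
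\begin{align*}
\E(w^T\Sigma u)^2&=\frac{\E\bigl(\|\Sigma w\|^2-(w^T\Sigma w)^2\bigr)}{d-1}\\
&=\frac1{d-1}\Bigl(\frac{s_2}d-\frac{s_1^2+2s_2}{d(d+2)}\Bigr)=\kappa(ds_2-s_1^2).
\end{align*}
Using $\sum_i\|p_i\|^4\ge s_1^2/n$, we get
\begin{equation}\label{eq:norm}
\E\|\bx\|^2=2\kappa(d-1)\sum_i\|p_i\|^4-\frac{2\kappa}n(ds_2-s_1^2)\ge\frac{2d}n\,\kappa(s_1^2-s_2).
\end{equation}
Taking expectations in~\eqref{eq:rayleigh} and comparing~\eqref{eq:energy} with~\eqref{eq:norm} gives $\gamma(p)\le n/(2d)$.
\end{proof}

\subsection{Reduction to weighted configurations}

Let $(q_a)$ be a finite family of at least three distinct points in $\R^3$, with positive weights $\omega_a$ of sum $6$. Let $d_{ab}$ be the unit direction of $q_a-q_b$. Define
\[
(\mathcal L\bx)_a=\sum_{b\ne a}\omega_bd_{ab}d_{ab}^T(x_a-x_b),\qquad N_a=\omega_ae_3e_3^T+\sum_{b\ne a}\omega_bd_{ab}d_{ab}^T .
\]
The operator $\mathcal L$ is self-adjoint for the inner product $\sum_a\omega_a\ip{x_a}{y_a}$. Its quadratic form is
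\[
\mathcal Q(\bx)=\sum_{\{a,b\}}\omega_a\omega_b\ip{x_a-x_b}{d_{ab}}^2 .
\]
The next lemma combines the collinear clusters of~\cite{LNPR2} with the blow-up decomposition of Jung and Lew~\cite{JL}.

\begin{lemma}\label{lem:blowup}
Suppose that the seventh smallest eigenvalue of $\mathcal L$ and all eigenvalues of all the $N_a$ are greater than $1$. Then there is $\varepsilon>0$ such that $a_3(K_n)\ge(\frac16+\varepsilon)n$ for all sufficiently large $n$.
\end{lemma}

\begin{proof}
Partition $[n]$ into classes $V_a$ such that $\omega_a'=6|V_a|/n$ tends to $\omega_a$ as $n\to\infty$. Let $\mathcal L'$ and $N_a'$ be defined with the weights $\omega_a'$. For fixed $n$, place the vertex $i\in V_a$ at $q_a+\eta ie_3$ and let $\eta\downarrow0$. The stiffness matrices converge to a matrix $L_0$. It is given by~\eqref{eq:form}, with direction $d_{ab}$ between $V_a$ and $V_b$ and direction $\pm e_3$ inside each class. Thus $a_3(K_n)$ is at least the seventh smallest eigenvalue of $L_0$.

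On vectors that are constant on each class, $L_0$ acts as $\frac n6\mathcal L'$. On vectors that are supported on $V_a$ and have zero sum, it acts as $\frac n6N_a'$ on each component. The whole space is the direct sum of these invariant subspaces. The lemma follows because the eigenvalues of $\mathcal L'$ and $N_a'$ converge to those of $\mathcal L$ and $N_a$.
\end{proof}

\subsection{A perturbed hexagonal bipyramid}

For $j=1,\dots,6$, put
\[
\xi_j=\bigl(\cos\tfrac{j\pi}3,\sin\tfrac{j\pi}3,0\bigr),\qquad\tau_j=\bigl(-\sin\tfrac{j\pi}3,\cos\tfrac{j\pi}3,0\bigr).
\]
We take two poles $q_\pm=\pm e_3$ of weight $1$, and six equatorial points $q_j=r_j\xi_j$ with
\[
(r_j,\omega_j)=\begin{cases}(1+t,\ 5/6),&j\text{ odd},\\(1-t,\ 1/2),&j\text{ even}.\end{cases}
\]
The total weight is $6$. We write $\mathcal L_t$ and $\mathcal Q_t$ for the operator and its form, and call a vector \emph{horizontal} if it is orthogonal to $e_3$. When $j$ runs over either parity class and $u$ is horizontal,
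\begin{equation}\label{eq:triangle}
\sum\xi_j=\sum\tau_j=0,\qquad\sum\ip u{\xi_j}\xi_j=\sum\ip u{\tau_j}\tau_j=\frac32u .
\end{equation}
Let $D$ be the three-dimensional space of all $f\in\R^6$ with $\sum_j\omega_jf_j=0$ and $\sum_j\omega_jf_j\xi_j=0$.

\begin{lemma}\label{lem:base}
The spectrum of $\mathcal L_0$ is $\{6^{(1)},3^{(7)},2^{(5)},1^{(5)},0^{(6)}\}$. The eigenspace for the eigenvalue $1$ consists of the vectors
\begin{equation}\label{eq:soft}
x_j=\ip u{\tau_j}\tau_j+f_je_3,\qquad x_+=x_-=-u,
\end{equation}
with $u$ horizontal and $f\in D$.
\end{lemma}

\begin{proof}
The trivial motions give six zero eigenvalues. At $t=0$ the eight points are unit vectors with weighted centroid $0$. The computation~\eqref{eq:radialaction}, with weighted sums and with $6$ in place of $n$, gives the eigenvalues $6^{(1)}$ and $3^{(7)}$.

For distinct equatorial indices $j,k$ and real $g_j,g_k$, put $\theta=(k-j)\pi/3$. Then
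\begin{equation}\label{eq:strain}
\ip{g_j\tau_j-g_k\tau_k}{q_j-q_k}=-(g_jr_k-g_kr_j)\sin\theta .
\end{equation}
At $t=0$ this gives $d_{jk}d_{jk}^T(g_j\tau_j-g_k\tau_k)=\frac12(g_j-g_k)(\tau_j+\tau_k)$. Hence, if $x_j=g_j\tau_j+f_je_3$ and $\sum_k\omega_kg_k=0$, the equatorial edges contribute
\[
2g_j\tau_j-\frac12\sum_k\omega_kg_k\tau_k
\]
to $(\mathcal L_0\bx)_j$. The edge from $j$ to a pole has direction $(\xi_j\mp e_3)/\sqrt2$. With~\eqref{eq:triangle}, we obtain the following table for $f\in D$ and horizontal $u$.
\[
\begin{array}{cc|cc|c}
x_j&x_\pm&(\mathcal L_0\bx)_j&(\mathcal L_0\bx)_\pm&\text{eigenvalue}\\\hline
f_je_3&0&f_je_3&0&1\\
\ip u{\tau_j}\tau_j&-u&2\ip u{\tau_j}\tau_j-u+\ip u{\xi_j}\xi_j&-u&1\\
f_j\tau_j&0&2f_j\tau_j&0&2\\
\ip u{\xi_j}e_3&\pm u&2\ip u{\xi_j}e_3&\pm2u&2
\end{array}
\]
The four families have dimensions $3,2,3,2$ and are linearly independent. All $24$ eigenvalues are now accounted for.
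\end{proof}

\begin{lemma}\label{lem:derivative}
For every nonzero $\bx$ of the form~\eqref{eq:soft}, we have $\frac d{dt}\mathcal Q_t(\bx)\big|_{t=0}>0$.
\end{lemma}

\begin{proof}
The direction of the edge between the poles does not depend on $t$. Neither does that of an edge between equatorial points of equal parity.

Put $g_j=\ip u{\tau_j}$, and let $j$ be odd and $k$ even. By~\eqref{eq:strain},
\[
\ip{x_j-x_k}{d_{jk}}^2=\frac{\bigl(g_j-g_k-t(g_j+g_k)\bigr)^2\sin^2\theta}{2(1-\cos\theta)+2t^2(1+\cos\theta)} .
\]
Its derivative at $0$ is $(1+\ip{\xi_j}{\xi_k})(g_k^2-g_j^2)$. These nine edges have the same weight $\omega_j\omega_k$, and by~\eqref{eq:triangle} their derivatives add up to
\[
3\sum_{k\text{ even}}g_k^2-3\sum_{j\text{ odd}}g_j^2=0 .
\]

The two edges joining an equatorial point $q_j$ to the poles contribute
\[
2\omega_j\,\frac{r_j^2\ip u{\xi_j}^2+f_j^2}{1+r_j^2}
\]
to $\mathcal Q_t(\bx)$. Therefore
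\begin{equation}\label{eq:deriv}
\frac d{dt}\mathcal Q_t(\bx)\Big|_{t=0}=\sum_{j=1}^6(-1)^{j+1}\omega_j\bigl(\ip u{\xi_j}^2-f_j^2\bigr).
\end{equation}
By~\eqref{eq:triangle}, the terms involving $u$ add up to $\frac32(\frac56-\frac12)\|u\|^2=\frac12\|u\|^2$. Since $f\in D$, the Fourier expansion of $\omega_jf_j$ has the form
\[
\omega_jf_j=A(-1)^j+B\cos\tfrac{2j\pi}3+C\sin\tfrac{2j\pi}3 .
\]
The sum of $(\omega_jf_j)^2$ over either parity class thus equals $G=3A^2+\frac32(B^2+C^2)$. Consequently~\eqref{eq:deriv} equals
\[
\frac12\|u\|^2+\Bigl(2-\frac65\Bigr)G,
\]
which is positive unless $u=0$ and $f=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conj}(ii)]
We check the hypotheses of Lemma~\ref{lem:blowup} for small $t>0$.

The operators $\mathcal L_t$ depend analytically on $t$ near $0$ and are self-adjoint for a fixed inner product. By first-order perturbation theory~\cite[Chapter~II]{Kato}, the five eigenvalues near $1$ have the form $1+\nu t+O(t^2)$. Here $\nu$ runs over the eigenvalues of the form $\frac d{dt}\mathcal Q_t|_{t=0}$ on the eigenspace~\eqref{eq:soft}, and these are positive by Lemma~\ref{lem:derivative}. Lemma~\ref{lem:base} now shows that the seventh smallest eigenvalue of $\mathcal L_t$ exceeds $1$ for small $t>0$.

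Next consider $N_j$ at $t=0$. For $k\ne j$ and $\theta=(k-j)\pi/3$,
\[
2d_{jk}d_{jk}^T=(1-\cos\theta)\xi_j\xi_j^T+(1+\cos\theta)\tau_j\tau_j^T-\sin\theta\,(\xi_j\tau_j^T+\tau_j\xi_j^T),
\]
and the poles contribute $\xi_j\xi_j^T+e_3e_3^T$. Using~\eqref{eq:triangle}, we find
\[
N_j=3\xi_j\xi_j^T+(2-\omega_j)\tau_j\tau_j^T+(1+\omega_j)e_3e_3^T .
\]
Its eigenvalues are at least $7/6$, so they stay above $1$ for small $t$.

Finally, by~\eqref{eq:triangle}, the matrix $N_\pm$ has the eigenvector $e_3$ with eigenvalue $4+O(t)$. On horizontal vectors it acts as the scalar
\[
\frac12\sum_{j=1}^6\omega_j\frac{r_j^2}{1+r_j^2}=1+\frac t4+O(t^2).
\]
Hence Lemma~\ref{lem:blowup} applies for any sufficiently small fixed $t>0$.
\end{proof}

\section{Concluding remarks}

Theorem~\ref{thm:value} shows that, among configurations with at least three distinct points, the minimizers of $\lambda_2$ are exactly the normalized ones, up to translation and dilation. Theorem~\ref{thm:mult} gives the multiplicity for each of them.

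The exact value of $a_d(K_n)$ remains open. In dimension three, Theorems~\ref{thm:upper} and~\ref{thm:conj} give
\[
\frac16<\liminf_{n\to\infty}\frac{a_3(K_n)}n\le\limsup_{n\to\infty}\frac{a_3(K_n)}n\le\frac14 .
\]
The construction is perturbative, and we have not computed a value of $\varepsilon$. We do not decide Conjecture~\ref{conj:gap} for $d\ge4$, nor its assertion for $d+2\le n\le2d$. By Theorem~\ref{thm:conj}(i), any configuration with spectral gap above $n/(2d)$ must have a nonzero third central moment.

\begin{thebibliography}{9}
\bibitem{AR} L. Asimow and B. Roth, The rigidity of graphs, Trans. Amer. Math. Soc. 245 (1978), 279--289.
\bibitem{JT} T. Jord\'an and S. Tanigawa, Rigidity of random subgraphs and eigenvalues of stiffness matrices, SIAM J. Discrete Math. 36 (2022), 2367--2392.
\bibitem{JL} Y. Jung and A. Lew, Stiffness matrices of graph blow-ups and the $d$-dimensional algebraic connectivity of complete bipartite graphs, arXiv:2504.01181.
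\bibitem{Kato} T. Kato, Perturbation Theory for Linear Operators, 2nd ed., Springer, 1976.
\bibitem{LNPR1} A. Lew, E. Nevo, Y. Peled and O. E. Raz, On the $d$-dimensional algebraic connectivity of graphs, Israel J. Math. 256 (2023), 479--511; arXiv:2205.05530.
\bibitem{LNPR2} A. Lew, E. Nevo, Y. Peled and O. E. Raz, Rigidity expander graphs, Combinatorica 45 (2025); arXiv:2304.01306.
\bibitem{WL} T. Wang and L. Lu, The second largest eigenvalue of stiffness matrices of normalized complete frameworks, arXiv:2607.05472.
\bibitem{Zhu} G. Zhu, Quantitative Analysis of Multi-Agent Formations: Theory and Applications, Ph.D. thesis, Purdue University, 2013.
\end{thebibliography}

\end{document}
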